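# A Quadratic Law for the Dimerization of Quantum Ferrimagnets on Chains and Square Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dimerization of the Heisenberg ferrimagnet with spins $s_1>s_2$ is treated without a spin wave approximation, with bounds uniform in the system size. For the exchange $J(a)=J/a$, the energy gain is proved to be $\chi\delta^2+O(\delta^4)$ with $\chi>0$, and the sublattice magnetization changes by $O(\delta^2)$. This holds for every pair of unequal spins on the square lattice, and for chains with $s_1-s_2\ge1$. It excludes the proposed law $\delta^\nu/|\ln\delta|$. Under an explicit condition on the spins, met by the $(\frac52,\frac12)$ chain, a quadratic bound holds for all distortions, periodic or not, so that a stiff lattice remains undistorted. For sufficiently unequal spins, the plaquette is the lowest of five standard configurations throughout $0<\delta<1$. The proofs use exact identities for the ground state near the Néel configuration. These also bound the error of the spin wave gap independently of the spins.

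## I. Introduction

Alternating spin systems, with spin $s_1$ on sublattice A and $s_2<s_1$ on sublattice B, model bimetallic magnets such as the Mn–Cu chains with spins $(\frac52,\frac12)$. By the theorem of Lieb and Mattis [1], the ground state of $2N$ sites has total spin $S_0=N(s_1-s_2)$. Spin wave theory predicts a gapless branch and a gapped branch of spin $S_0+1$, and numerical work confirms both [2,3].

Whether such a magnet distorts its lattice depends on how the magnetic energy gain compares with an elastic cost of order $\delta^2$. For three chains, Pati, Ramasesha and Sen [2] obtained the exponent $2.00\pm0.01$ by DMRG. Al-Omari and Nayyar [4] applied linear spin wave theory with $J(a)=J/a$ to chains and to five distortions of the square lattice. They fitted the energy gain, gap and magnetization to $\delta^\nu/|\ln\delta|$ with $\nu=1.4$–$1.6$, which would imply a distortion at any stiffness. They also found the plaquette configuration to be lowest.

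Rigorous methods have recently come from the Lee–Yang theorem for quantum spins [5]. Rayudu and Takahashi [6] and Bravyi, Gosset, Liu and Wong [7] obtained gaps proportional to an applied field, which here would be staggered. Wei [8] classified the semigroups that preserve stable polynomials and proved concavity of their sector growth rates. Preservation of stability was used earlier for the exclusion process by Borcea, Brändén and Liggett [9]. We borrow this framework, but need estimates in zero field, where the bounds of Refs. [6,7] vanish.

We establish the following for the full quantum model:

1. The energy gain is quadratic, with no logarithm (Theorems 1 and 3).
2. A stiff lattice is stable against every distortion (Theorem 2).
3. The plaquette is preferred for all $\delta$ (Theorem 4).

Table 1 lists the spins covered. The chains with $s_1-s_2=\frac12$, including $(1,\frac12)$, are not covered, although the corresponding square lattices are covered by Theorem 3.

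Section II develops the method and applies it to chains. Section III treats the square lattice.

## II. The One Dimensional Alternating System

We keep the coordination number $z$ general, so that the formulas serve for both a ring ($z=2$) and a square torus ($z=4$) of even side at least 4. Sites $i,k$ lie in A and sites $j$ in B. The Hamiltonian is

$$H=\sum_bJ_bh_b,\qquad h_b={\bf S}_i\cdot{\bf S}_j\quad\text{for a bond }b=(ij),\qquad J_b>0. \tag{1}$$

The undistorted lattice has $J_b=1$, and the dimerized chain has alternating couplings $1/(1\pm\delta)$. We also regard $J$ as an $N\times N$ matrix with rows $J_i$.

Let $E(J)$ be the ground state energy, and $E+\Delta$ the lowest energy with $S^z=S_0+1$. Averages refer to the ground state with $S^z=S_0$, and $M=N^{-1}\sum_i\langle S_i^z\rangle$. The letter $C$ denotes absolute constants. Other constants may depend on the spins, but no bound depends on $N$.

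Put $\kappa=s_2(s_1+1)$, so that $-\kappa\le h_b\le s_1s_2$. At $J=1$ every bond has the same energy $-\varepsilon_0$, and the Néel trial state gives $s_1s_2\le\varepsilon_0\le\kappa$. Define $G$ by

$$E(1)-E(J)=\varepsilon_0\sum_b(J_b-1)+G(J). \tag{2}$$

Both $G$ and its gradient vanish at $J=1$. The variational principle and the bounds on $h_b$ give

$$0\le G\le s_2\sum_bJ_b,\qquad |\partial G/\partial J_b|\le2\kappa . \tag{3}$$

Our task is to bound $G$ quadratically. We write $\Gamma(\delta)$ for the gain (2) divided by $N$.

**Stable polynomials.** A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. We use four known facts.

- (S1) Differentiation, real specialization, positive rescaling, identification of variables and limits turn stable polynomials into stable polynomials or zero [10].
- (S2) A linear map on multi-affine polynomials in $y$ preserves stability, in the same sense, if the image of $\prod_\alpha(y_\alpha+p_\alpha)$ is stable in $(y,p)$ [11].
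- (S3) A nonzero quadratic form with nonnegative coefficients is stable if and only if its matrix has exactly one positive eigenvalue [10].
- (S4) A real multi-affine stable polynomial satisfies $\partial_\alpha P\,\partial_\beta P\ge P\,\partial_\alpha\partial_\beta P$ at all real points [12].

Set $n=2s_1$ and $m=2s_2$. Split each spin into $n$ or $m$ spins $\frac12$, and rotate sublattice B by $\pi$ about the quantization axis. Represent the state whose down spins form the set $X$ by $\prod_{\alpha\in X}y_\alpha$. Then

$$\Lambda=\tfrac12nm\sum_bJ_b-2H$$

is a positive combination of pair operators $\Lambda_{\alpha\beta}$. Each annihilates $1$ and $y_\alpha y_\beta$, and sends both $y_\alpha$ and $y_\beta$ to $y_\alpha+y_\beta$.

In each sector of $S^z$, the matrix $\Lambda$ is nonnegative and irreducible. Its top eigenvector is therefore unique and positive. It is symmetric in the constituents of each site, so it is a state of the original spins. Let $\phi$ and $\psi$ be these vectors for $S^z=S_0$ and $S_0+1$. Both are annihilated by the total raising operator [1].

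The operator $1+t\Lambda_{\alpha\beta}$ sends $(y_\alpha+p_\alpha)(y_\beta+p_\beta)$ to

$$(y_\alpha+p_\alpha)(y_\beta+p_\beta)+t(y_\alpha+y_\beta)(p_\alpha+p_\beta).$$

The Hessian of this form has eigenvalues $2+2t,\ 0,\ -2t,\ -2$. By (S1)–(S3) and the Trotter formula, $e^{t\Lambda}$ preserves stability for $t\ge0$, also in the presence of spectator variables. This has three consequences.

*(i) The polynomial $\phi+y_0\psi$ is stable.* Apply $e^{t\Lambda}$ to the elementary symmetric polynomial of degree $Nm$ in $(y,y_0)$, which is stable. Rescale $y_0$, normalize, and let $t\to\infty$.

*(ii) The lowest energy is a convex function of $S^z$* (compare Ref. [8]). Identifying all variables in $e^{t\Lambda}\prod(1+y_\alpha)$ gives a real-rooted polynomial with positive coefficients. These coefficients are log-concave, and their growth rates are the top sector eigenvalues.

*(iii) The gap within the sector $S^z=S_0$ is at least $\Delta/2$.* Let $R=e^{-t(H-E)}$. Take configurations $X,X'$ in this sector that differ by moving one down spin from $\alpha$ to $\beta$. In the stable polynomial $R\prod(y+p)$, extract the coefficient that fixes all other spins, in both states, as in $X$.

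The result is a stable quadratic form in $y_\alpha,y_\beta,p_\alpha,p_\beta$. The products of its complementary coefficients are

$$U_1=R_{XX}R_{X'X'},\qquad U_2=R_{XX'}^2,\qquad U_3=R_{X\cup X',X\cup X'}\,R_{X\cap X',X\cap X'} .$$

By (S3), its Hessian determinant $(U_1-U_2)^2-2U_3(U_1+U_2)+U_3^2$ is nonpositive. Since $U_1,U_2\le1$ and $U_3\le e^{-t\Delta}$, we get $U_1-U_2\le2e^{-t\Delta/2}$.

Let $\phi'$ be another eigenvector in the sector, with excitation energy $\omega$, and normalize both vectors. The Cauchy–Binet formula gives

$$U_1-U_2\ge e^{-t\omega}\,[\phi(X)\phi'(X')-\phi(X')\phi'(X)]^2 .$$

The bracket is nonzero for some such pair, because $\phi'/\phi$ is not constant. Hence $\omega\ge\Delta/2$.

**Expansion at the Néel configuration.** Set the variables at site $i$ equal to $x_i$ and those at site $j$ equal to $1/w_j$, and multiply by $\prod_jw_j^m$. This turns $\phi,\psi$ into polynomials $f,g$. With $\partial_i=\partial/\partial x_i$ and $\partial_j=\partial/\partial w_j$, the rotated spins take the Dyson–Maleev form

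$$S_i^+=\partial_i,\qquad S_i^-=x_i(n-x_i\partial_i),\qquad S_i^z=s_1-x_i\partial_i,$$
$$S_j^-=\partial_j,\qquad S_j^+=w_j(m-w_j\partial_j),\qquad S_j^z=w_j\partial_j-s_2 .$$

Therefore

$$\Lambda=\sum_{ij}J_{ij}(1+x_iw_j)\left[(n-x_i\partial_i)(m-w_j\partial_j)+\partial_i\partial_j\right]. \tag{4}$$

Each monomial of $f$ has equal degrees in $x$ and $w$. In $g$ the degree in $w$ is larger by one. Normalizing $f(0,w)=1$, we can write

$$\ln f=\sum_{ij}c_{ij}x_iw_j-\frac12\sum_{ik}x_ix_kQ_i^k(w)+O(x^3),$$
$$g/f=\sum_ja_jw_j-\sum_ix_iQ_i(w)+O(x^2). \tag{5}$$

Here $c_{ij}>0$, $a_j>0$, and $Q_i$ and $Q_i^k=Q_k^i$ are quadratic forms. We write $Q(v,w)$ for the associated symmetric bilinear form, and put

$$\rho_i=\sum_jc_{ij},\qquad \mu_i=n-\rho_i,\qquad {\bf 1}=(1,\dots,1).$$

*All these forms are positive semidefinite.* Indeed, (i) and (S4) give $\partial_\alpha(\psi/\phi)\le0$ and $\partial_\alpha\partial_\beta\ln|\phi|\le0$ at real points where $\phi\ne0$. Sum these over the constituents of the sites concerned, at $x=0$. For $i=k$, keeping only the terms $\alpha=\beta$ gives in addition

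$$Q_k^k(w)\ge\frac1n\Big(\sum_jc_{kj}w_j\Big)^2 . \tag{6}$$

The highest weight condition reads $\sum_i\partial_if=\sum_jw_j(m-w_j\partial_j)f$, and likewise for $g$. Thus the operator $\sum_i\partial_i+\sum_jw_j^2\partial_j$ annihilates $g/f$ and sends $\ln f$ to $m\sum_jw_j$. Inserting (5) yields the sum rules

$$\sum_ic_{ij}=m,\qquad \sum_iQ_i(w)=\sum_ja_jw_j^2,\qquad \sum_iQ_i^k(w)=\sum_jc_{kj}w_j^2 . \tag{7}$$

Now use the eigenvalue equations at $x=0$. For $f$, the eigenvalue of $\Lambda$ is $\sum J_{ij}(nm+c_{ij})$. For $g$ it is smaller by $2\Delta$, and at $x=0$, $w={\bf 1}$ we have

$$\partial_i\partial_jg=c_{ij}\sum_{j'}a_{j'}+\rho_ia_j-2Q_i(e_j,{\bf 1}),$$

where $e_j$ is a unit vector. Subtracting the two equations gives the exact formula

$$2\Delta\sum_ja_j=\sum_{ij}J_{ij}\,\mu_i\,a_j+2\sum_iQ_i(J_i,{\bf 1}). \tag{8}$$

Next, let $F=\ln f$ and denote its derivatives by subscripts. Then

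$$\frac{\Lambda f}{f}=\sum_{ij}J_{ij}(1+x_iw_j)\left[(n-x_iF_i)(m-w_jF_j)+F_iF_j+(1+x_iw_j)F_{ij}\right]$$

is constant. Differentiating in $x_k$ at $x=0$, $w={\bf 1}$, and using the last rule in (7), we obtain

$$\sum_{ij}J_{ij}c_{kj}\mu_i-m\mu_k\sum_jJ_{kj}=2\sum_{i\ne k}Q_i^k(J_k-J_i,{\bf 1}). \tag{9}$$

**The gapped mode.** Call $J$ *homogeneous* if it is invariant under a group of lattice symmetries whose site orbits are A and B. Dimerized chains are homogeneous. The couplings at each site then have the same sum $J_s$, and $\rho_i=m$ by (7).

Let $\tau(J)$ be the mean singular value of $J$. The singular value decomposition gives $J_{ij}=\sum_r\xi_i^r\zeta_j^r$, where $\sum_r(\xi_i^r)^2$ and $\sum_r(\zeta_j^r)^2$ are diagonal entries of $(JJ^T)^{1/2}$ and $(J^TJ)^{1/2}$. By symmetry all these entries equal $\tau$. The Cauchy–Schwarz inequality and (7) give

$$\Big|\sum_iQ_i(J_i,{\bf 1})\Big|\le\Big(\sum_{i,r}(\xi_i^r)^2Q_i({\bf 1})\Big)^{1/2}\Big(\sum_{i,r}Q_i(\zeta^r)\Big)^{1/2}=\tau\sum_ja_j .$$

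Equation (8) therefore yields

$$\big|\Delta-(s_1-s_2)J_s\big|\le\tau(J)\le\Big(\sum_jJ_{ij}^2\Big)^{1/2}. \tag{10}$$

The quantity $(s_1-s_2)J_s$ is the linear spin wave gap, so its error is bounded independently of both spins. The bound is attained by isolated dimers, where $\Delta=(s_1-s_2+1)J_s$. For the long uniform $(1,\frac12)$ chain it reads $|\Delta-1|\le4/\pi$, consistent with the numerical value $1.759$ [3].

**Couplings without symmetry.** For general $J$, we control $\rho_i$ by means of (9). Suppose that some $r\in(m,n)$ satisfies

$$z(r-m)\sqrt{\frac{n-r}{r}}>1+2\sqrt{\frac{zr}{n}},\qquad \sqrt z\,(n-r)>2. \tag{11}$$

Let $|J_b-1|\le\eta$ on every bond. We claim that $\max_k\rho_k<r$ if $\eta$ is small.

Suppose that the maximum equals $r$ and is attained at $k$. Put $\mu=n-r$, so that every $\mu_i\ge\mu$. The left side of (9) is at least $z\mu[(1-\eta)r-(1+\eta)m]$. For the right side, (6) and (7) give

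$$\sum_{i\ne k}Q_i^k({\bf 1})\le r-\frac{r^2}{n}=\frac{r\mu}{n},$$
$$\sum_{i\ne k}Q_i^k(J_k)\le\sum_jc_{kj}J_{kj}^2-\frac1n\Big(\sum_jc_{kj}J_{kj}\Big)^2\le\frac{(1+\eta)^2n}{4},$$
$$\sum_iQ_i^k(J_i)\le\sum_{ij}c_{kj}J_{ij}^2\le(1+\eta)^2zr .$$

By Cauchy–Schwarz, the right side of (9) is at most $(1+\eta)\sqrt{r\mu}\,(1+2\sqrt{zr/n})$. This contradicts the first condition in (11) for a small $\eta$ independent of $N$.

The maximum is continuous in $J$ and equals $m$ at $J=1$, so the claim follows. Applying Cauchy–Schwarz and (7) to (8) in the same way, we find

$$2\Delta\ge z(1-\eta)(n-r)-2(1+\eta)\sqrt z . \tag{12}$$

This is positive for small $\eta$ by the second condition in (11).

For $s_2=\frac12$, condition (11) holds on chains with $s_1\ge\frac52$ (take $r=3$) and on square lattices with $s_1\ge2$ (take $r=\frac52$). On either lattice it also holds whenever $(n-m)^3\ge25n$ (take $r=n-(n-m)/3$).

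**Curvature of the energy.** Let all $J_b$ lie in $[\frac12,2]$. Move along $J(t)=1+t(J-1)$ and put $V=\sum_b(J_b-1)h_b$. For real symmetric operators define the positive semidefinite form

$$D(X,Y)=\langle X(H-E)Y\rangle=\tfrac12\langle[X,[H,Y]]\rangle .$$

Since $V$ conserves $S^z$, second order perturbation theory and (iii) give

$$\frac{d^2G}{dt^2}=2\sum_{l\ne0}\frac{|V_{l0}|^2}{\omega_l}\le\frac{8}{\Delta^2}D(V,V)\le\frac{C}{\Delta^2}\max_bD(h_b,h_b)\sum_b(J_b-1)^2 . \tag{13}$$

The last step uses the vanishing of $D(h_b,h_{b'})$ for bonds more than one lattice step apart.

Only bonds adjacent to $b$ contribute to $D(h_b,h_b)$. Take a path of sites $1,2,3$, with spins $\sigma_1=\sigma_3$ and $\sigma_2$, and let $\gamma_l=\sigma_l(\sigma_l+1)$. With ${\bf T}={\bf S}_1+{\bf S}_2$, the standard vector operator identity

$$[T^2,[T^2,{\bf S}_2]]=2\{T^2,{\bf S}_2\}-4{\bf T}({\bf T}\cdot{\bf S}_2)$$

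gives

$$[h_{12},[h_{12},h_{23}]]=\tfrac12\{\gamma_1-\kappa+p,\;p'-\kappa\}-\tfrac12\{\gamma_2-\kappa+p,\;\sigma_1^2-q\}. \tag{14}$$

Here $p=h_{12}+\kappa$, $p'=h_{23}+\kappa$ and $q=\sigma_1^2-{\bf S}_1\cdot{\bf S}_3$ are nonnegative. Their norms satisfy $\|p\|=\|p'\|\le4s_1s_2$ and $\|q\|\le4\sigma_1^2$.

Let $S$ be the total spin of sites 1 and 3. The lowest value of ${\bf S}_2\cdot({\bf S}_1+{\bf S}_3)$ is the larger of $-\sigma_2(S+1)$ and $-S(\sigma_2+1)$. Hence $p+p'\ge\sigma_2(2\sigma_1-S)$, and

$$q=\tfrac12(2\sigma_1-S)(2\sigma_1+S+1)\le\frac{3\sigma_1}{\sigma_2}(p+p').$$

Now expand (14).

- Its constant term is $0$ or $-s_2(s_1-s_2)(2s_1+1)$.
- Its linear terms have averages bounded in modulus by $Cs_1^2\langle p+p'\rangle$, because $|\gamma_2-\kappa|\le2s_1\sigma_2$.
- Its quadratic terms obey the same bound, because $|\langle\{X,Y\}\rangle|\le2(\|X\|\|Y\|\langle X\rangle\langle Y\rangle)^{1/2}$ for $X,Y\ge0$.

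Thus $D(h_b,h_b)\le Cs_1^2\,(s_2+\max_{b'}\langle h_{b'}+\kappa\rangle)$.

For homogeneous $J$ we can say more. The Néel trial state gives $\sum_bJ_b\langle h_b+\kappa\rangle\le s_2\sum_bJ_b$, and each bond has at least $N$ symmetric copies. Therefore $\langle h_b+\kappa\rangle\le4zs_2$.

If $\Delta\ge\Delta_0>0$ along the segment, integration of (13) now gives

$$G(J)\le\frac{C}{\Delta_0^2}\sum_b(J_b-1)^2\times\begin{cases}s_1^2s_2,&J\text{ homogeneous},\\ s_1^3s_2,&J\text{ arbitrary}.\end{cases} \tag{15}$$

**Higher derivatives and magnetization.** Suppose that $\Delta\ge\Delta_0>0$ along a smooth path of couplings. By (ii) and (iii), $\phi$ is the unique ground state of $H-\frac12\Delta_0S^z$, with gap at least $\Delta_0/2$.

We use the spectral flow theorem [13,14]. For a smooth, finite-range, uniformly gapped family, the ground state projection obeys $\dot P=i[W,P]$. The operator $W$ and its parameter derivatives are sums of local terms that decay faster than any power of their range, uniformly in the volume. Commutators preserve this class.

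Iterating $d\langle O\rangle/d\delta=\langle\dot O\rangle+i\langle[O,W]\rangle$ therefore bounds every derivative of $E/N$ and $M$ uniformly in $N$. Both functions are even in $\delta$, since inversion through a site reverses the dimerization.

We can now collect the results.

**Theorem 1.** *For the dimerized chain with $s_1-s_2\ge1$ there is a constant $c$ such that*

$$\frac{2s_1s_2\,\delta^2}{1-\delta^2}\le\Gamma(\delta)\le\frac{c\,\delta^2}{1-\delta^2}\qquad(0\le\delta<1).$$

*Each derivative of $\Gamma$ and $M$ is bounded on compact subintervals, uniformly in $N$. In particular,*

$$\Gamma(\delta)=\chi\delta^2+O(\delta^4),\qquad M(\delta)-M(0)=O(\delta^2), \tag{16}$$

*with $2s_1s_2\le\chi\le c$.*

*Proof.* For alternating couplings $J_\pm\ge\frac12$, Eq. (10) gives

$$\Delta\ge J_++J_--\sqrt{J_+^2+J_-^2}\ge1-1/\sqrt2 .$$

This proves the statements on derivatives. The first term of (2), divided by $N$, is $2\varepsilon_0\delta^2/(1-\delta^2)$. Bound $G$ by (15) for $\delta\le\frac12$ and by (3) for $\delta>\frac12$. ∎

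For the couplings $1\pm\delta$ of Ref. [2], the same proof gives $\Gamma=O(\delta^2)$.

**Theorem 2.** *Assume (11), on the chain or the square lattice. There is a constant $c$ such that, for all positive couplings,*

$$0\le G(J)\le c\sum_b(J_b-1)^2 . \tag{17}$$

*Proof.* Choose $\eta\le\frac12$ so that (12) holds with a positive right side. Obtain $J'$ from $J$ by resetting to 1 every coupling with $|J_b-1|>\eta$. Equation (15) bounds $G(J')$. By (3),

$$G(J)-G(J')\le2\kappa\sum_b|J_b-J_b'|\le\frac{2\kappa}{\eta}\sum_b(J_b-1)^2 .\qquad∎$$

To apply this to the spin-Peierls problem, allow arbitrary bond lengths $\ell_b\ge\ell_0$, with $0<\ell_0<1$. Take $J_b=1/\ell_b$ and elastic energy $\frac K2\sum_b(\ell_b-1)^2$. In a periodic box of fixed size, $\sum_b(\ell_b-1)\ge0$. Since $J_b-1=-(\ell_b-1)+(\ell_b-1)^2/\ell_b$, Eqs. (2) and (17) give

$$E(1)-E(J)\le\Big(\frac{\kappa}{\ell_0}+\frac{c}{\ell_0^2}\Big)\sum_b(\ell_b-1)^2 .$$

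Above a finite stiffness independent of $N$, the unique global minimum is therefore $\ell_b\equiv1$. For $K<2s_1s_2$, a small dimerization along one axis lowers the total energy. The instability is thus conditional, whatever the period of the distortion.

## III. The Two Dimensional Alternating System

The five configurations of Ref. [4] are built from

$$u_\pm=\frac1{1\pm\delta},\qquad v_\pm=\frac1{\sqrt{\delta^2+(1\pm\delta)^2}} .$$

The couplings at each site are as follows.

| Configuration | Along $x$ | Along $y$ | $J_s-4$ to leading order |
|---|---|---|---|
| (a) columnar | $u_\pm$ | $1$ | $2\delta^2$ |
| (b) staggered | $u_\pm$ | $(1+\delta^2)^{-1/2}$ | $\delta^2$ |
| (c) plaquette | $u_\pm$ | $u_\pm$ | $4\delta^2$ |
| (d) staggered along one axis | $u_\pm$ | $v_\pm$ | $3\delta^2$ |
| (e) staggered along both axes | $v_\pm$ | $v_\pm$ | $2\delta^2$ |

In each direction, neighboring lines alternate either in phase or in antiphase. Every such pattern is homogeneous. It is invariant under translations by two sites. It is also invariant under the map that sends $x\to1-x$ if the $x$ alternation is in phase and $x\to x+1$ otherwise, and simultaneously treats $y$ by the same rule.

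The equations of Sec. II apply with $z=4$, and (10) now gives a gap for *every* pair $s_1>s_2$. At $J=1$, the singular values $\sigma$ lie in $[0,4]$. Counting closed walks of lengths two and four gives $\overline{\sigma^2}=4$ and $\overline{\sigma^4}\ge36$. Hence

$${\rm Var}(\sigma)\ge\frac{{\rm Var}(\sigma^2)}{64}\ge\frac5{16},\qquad \tau(1)\le\frac{\sqrt{59}}4<1.93 .$$

Since $\tau$ is a norm, every homogeneous $J$ with $|J_b-1|\le0.01$ satisfies

$$\Delta\ge\tfrac12J_s-\tau(1)-\tau(J-1)\ge1.98-1.93-0.02=0.03 . \tag{18}$$

**Theorem 3.** *On the square lattice, (16) holds near $\delta=0$ for every $s_1>s_2$ and all five configurations, with $\chi\ge s_1s_2$ bounded uniformly in $N$. For configurations (a)–(d) there are constants $c_1,c_2>0$ such that*

$$\frac{c_1\delta^2}{1-\delta}\le\Gamma(\delta)\le\frac{c_2\delta^2}{1-\delta}\qquad(0\le\delta<1). \tag{19}$$

*Proof.* Equation (18) supplies the gap needed for the derivative bounds of Sec. II, which give (16). By (2), $\Gamma\ge s_1s_2(J_s-4)$ whenever $J_s\ge4$, so $\chi\ge s_1s_2$.

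For (a)–(d), the ratio $(J_s-4)(1-\delta)/\delta^2$ extends continuously to $[0,1]$ and is positive there. In case (d), positivity in the interior follows from $v_++v_-\ge2(1+2\delta^2)^{-1/2}\ge2-2\delta^2$. This proves the lower bound in (19). The upper bound follows from (16) for small $\delta$ and from (3) otherwise. ∎

No expression $\delta^\nu/|\ln\delta|$ satisfies (19) as $\delta\to0$. Such an expression does share the pole at $\delta=1$, since $|\ln\delta|\sim1-\delta$ there. This may explain why it gave a reasonable fit over the whole interval.

**Theorem 4.** *There is an absolute constant $C_0$ such that, if $(s_1-s_2)^2\ge C_0s_1$, the plaquette has strictly lower ground state energy than the other four configurations for every $0<\delta<1$.*

*Proof.* We have

$$(v_++v_-)^2=\frac{2(1+2\delta^2)}{1+4\delta^4}+\frac2{\sqrt{1+4\delta^4}}\le4+4\delta^2,$$

so $v_++v_-\le2+\delta^2$. The plaquette value $J_s=4/(1-\delta^2)$ therefore exceeds that of any competitor $X$ by at least $\delta^2/(1-\delta^2)$. By (2) and $G\ge0$,

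$$\frac{E_X-E_{(c)}}N\ge\frac{s_1s_2\,\delta^2}{1-\delta^2}-\frac{G_X}N .$$

Take $C_0>16$, so that $s_1>s_1-s_2>16$. For $\delta\le\frac12$, all couplings lie in $[\frac12,2]$, and (10) gives $\Delta\ge s_1-s_2$ along the segment from $J=1$. By (15),

$$\frac{G_X}N\le\frac{Cs_1^2s_2\,\delta^2}{(s_1-s_2)^2}<s_1s_2\,\delta^2$$

once $C_0>C$. For $\delta>\frac12$, Eq. (3) gives $G_X/N\le4s_2/(1-\delta^2)$, which suffices because $s_1>16$. ∎

The preference proved here comes from the larger mean exchange that the law $J/a$ gives to the plaquette. The theorem does not compare patterns of equal mean exchange.

In summary, the exact dimerization energy obeys one quadratic law on square lattices with any unequal spins and on chains with $s_1-s_2\ge1$. Under condition (11), a quadratic bound holds for arbitrary distortions and the critical stiffness is finite. Two questions are not settled here. For chains with $s_1-s_2=\frac12$, the lower bound in (10) is negative, although (16) would follow from any uniform lower bound on $\Delta$ near $\delta=0$. For the gap itself, we have obtained the enclosure (10) but not an exponent in $\delta$.

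**Table 1.** Spins for which each result is proved.

| Result | Chain | Square lattice |
|---|---|---|
| Error bound (10) for the spin wave gap | all $s_1>s_2$ | all $s_1>s_2$ |
| Quadratic law (16) | $s_1-s_2\ge1$ | all $s_1>s_2$ |
| Arbitrary distortions (17) | condition (11), e.g. $(\frac52,\frac12)$ | condition (11), e.g. $(2,\frac12)$ |
| Plaquette lowest for all $\delta$ | not applicable | $(s_1-s_2)^2\ge C_0s_1$ |
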